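# Asymptotic Bayes optimality of the MRD–GBS procedure under general Gaussian dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Chakrabarti proved that the Maximum Residual Down procedure with Gavrilov–Benjamini–Sarkar constants (MRD–GBS) is asymptotically Bayes optimal under sparsity when the known covariance matrix has one-factor form. They asked whether this extends to multiple-factor, block and sparse-precision models. We prove it for every correlation matrix whose smallest eigenvalue is bounded away from zero, with the signal proportion tending to zero arbitrarily slowly. We also determine the Bayes risk up to a polynomially small relative error, and show that at a fixed level the false discovery rate of MRD–GBS tends to that level when the expected number of signals diverges.

## 1. Introduction

### 1.1 Setting

Given $\theta$, we observe $X\sim N_m(\theta,\Sigma)$ with $\Sigma$ known. The pairs $(\nu_i,\theta_i)$ are independent, $\nu_i\sim\mathrm{Bernoulli}(p)$, $\theta_i=0$ if $\nu_i=0$, and $\theta_i\sim N(0,\psi^2)$ if $\nu_i=1$. All parameters may depend on $m$.

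A testing rule with $V$ false rejections and $W$ missed signals has risk $\delta_0EV+\delta_AEW$. Put $\delta=\delta_0/\delta_A$. Let $\mathcal R^{\rm BO}$ be the least risk among rules based on $X$. A rule is *asymptotically Bayes optimal under sparsity* (ABOS) if its risk divided by $\mathcal R^{\rm BO}$ tends to one [3].

For a set $D$ of removed coordinates and $i\notin D$, the MRD statistic [4] is
$$U_{i,D}=\frac{(\Sigma_{D^c}^{-1}X_{D^c})_i}{\sqrt{(\Sigma_{D^c}^{-1})_{ii}}},$$
where $\Sigma_{D^c}$ is the principal submatrix on $D^c$. Start from $D_0=\emptyset$. At stage $j$, let $i_j$ maximize $|U_{i,D_{j-1}}|$, call the maximum $U_j$, and put $D_j=D_{j-1}\cup\{i_j\}$. The GBS thresholds [5] at level $\alpha$ are defined by
$$2\bar\Phi(z_j)=q_j:=\frac{j\alpha}{m+1-j(1-\alpha)},\qquad \bar\Phi=1-\Phi.$$
MRD–GBS [6] rejects $D_R$, where $R$ is the largest $r$ such that $U_j\ge z_j$ for all $j\le r$. Its risk is $\mathcal R^M$.

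### 1.2 Previous results

Under independence, ABOS was proved for the Benjamini–Hochberg (BH) rule by Bogdan, Chakrabarti, Frommlet and Ghosh [3], and for GBS by Ghosh and Chakrabarti [7]. Roy and Bhandari [13] treated equicorrelation.

The strongest result under dependence that I know of is due to Ghosh and Chakrabarti [8, Theorems 1–4]. They assume
$$\Sigma=\operatorname{diag}(1-\lambda_i^2)+\lambda\lambda^T,\qquad \max_i|\lambda_i|\le\bar\lambda<1,\qquad \liminf m^{-1}\textstyle\sum_i\lambda_i^2>0.$$
They find $\mathcal R^{\rm BO}$ to first order and prove that MRD–GBS is ABOS. In that model all partial correlations are $O(1/m)$, and their proof shows that the residuals barely change along the path. This fails already for $2\times2$ blocks. They pose the extension beyond one factor as their first open question. Neither [6] nor [8] proves a false discovery rate (FDR) guarantee at a fixed level under dependence.

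After whitening, MRD–GBS is the forward selection rule of Benjamini and Gavrilov [2], who studied nonorthogonal designs by simulation. Kozbur [10] gives convergence rates for forward regression under sparse eigenvalue conditions. Jin, Zhang and Zhang [9] obtain optimal Hamming rates, up to logarithmic factors, for another procedure and sparse Gram matrices. These rate results do not give a risk ratio tending to one.

### 1.3 New results

Throughout we assume, for a fixed $\Lambda\ge2$,
$$\Sigma_{ii}\le1,\qquad \lambda_{\min}(\Sigma)\ge1/\Lambda,\qquad p\to0,\qquad \liminf mp>0.\tag{A}$$
There is no bound on $\lambda_{\max}(\Sigma)$ and no structural assumption. Among correlation matrices, (A) includes:

- factor models with any number of strong or weak factors and idiosyncratic variances bounded below;
- equicorrelated blocks of arbitrary sizes with correlations in $[0,1-1/\Lambda]$;
- all precision matrices of bounded norm, sparse or not;
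- stationary sequences with spectral density bounded below, including long-memory ones.

For $C_0\in(0,\infty)$, define
$$\omega_i=(\Sigma^{-1})_{ii}\in[1,\Lambda],\qquad Q_m=\frac1m\sum_{i=1}^m2\bar\Phi\big(\sqrt{C_0/\omega_i}\big).$$
Then $Q_m$ is bounded away from $0$ and $1$. Below, $c_0>0$ is one constant depending only on $\Lambda$.

**Theorem 1.** Assume (A), $p\le\alpha\le\bar\alpha$ for a fixed $\bar\alpha<1$, and $2\log\{1/(\alpha p)\}/\psi^2\to C_0$.

**(a)** MRD–GBS satisfies
$$EV=O\big(mp(\alpha+p^{c_0/2})\big),\qquad EW\le mp\{1-Q_m+o(1)\}.$$

**(b)** Suppose $\alpha\delta\to0$, $\log(\alpha\delta)=o(\log(1/p))$ and $\delta\le p^{-c_0/8}$. Then both $\mathcal R^M$ and $\mathcal R^{\rm BO}$ equal $mp\,\delta_A\{1-Q_m+o(1)\}$. In particular, MRD–GBS is ABOS.

**(c)** If $\alpha$ is fixed and $mp\to\infty$, then $V/(R\vee1)\to\alpha$ in probability. Hence the FDR tends to $\alpha$.

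In the one-factor model, $1/\omega_i=1-\lambda_i^2+O(1/m)$. So (b) contains Theorem 4 of [8], and Theorem 3 of [8] whenever $\delta\le p^{-c_0/8}$. This includes every fixed or subpolynomial loss ratio. Theorem 3 of [8] also allows larger powers of $1/p$. Proposition 4 shows that some restriction on $\delta$ is unavoidable under (A).

For the next results, define
$$Y_i=\sqrt{\omega_i}\,\theta_i+\{\Sigma^{-1}(X-\theta)\}_i/\sqrt{\omega_i}.$$
The term $\theta_i$ cancels, so $Y_i$ is computable when all the *other* means are known. It is then sufficient for $\theta_i$. Its law is $N(0,1)$ if $\nu_i=0$ and $N(0,1+\omega_i\psi^2)$ if $\nu_i=1$. The Bayes test with this extra information rejects when $|Y_i|>\tau_i$, where
$$\tau_i^2=\Big(1+\frac1{\omega_i\psi^2}\Big)\log\frac{(1+\omega_i\psi^2)\delta^2(1-p)^2}{p^2}.$$
The logarithm is eventually positive in our regimes. Summing the risks of these tests gives
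$$\mathcal R^{\rm BO}\ge\mathcal R^\circ:=\sum_i\Big[2\delta_0(1-p)\bar\Phi(\tau_i)+\delta_Ap\Big\{2\Phi\Big(\frac{\tau_i}{\sqrt{1+\omega_i\psi^2}}\Big)-1\Big\}\Big].\tag{1.1}$$

**Theorem 2.** Assume (A), $p^{c_0/8}\le\delta\le p^{-c_0/8}$ and $2\log(\delta/p)/\psi^2\to C_0$. Then
$$\mathcal R^{\rm BO}=\{1+O(p^{c_0/8})\}\,\mathcal R^\circ.$$

Both theorems rest on the fact that the MRD path reconstructs almost all large $|Y_i|$. Define the *entry levels*
$$\hat Y_{i_j}=\min(U_1,\dots,U_j),\qquad 1\le j\le m.$$
The following statement does not need Gaussian signals.

**Theorem 3.** Assume (A). Let $(\nu,\theta)$ be independent of $X-\theta\sim N(0,\Sigma)$. Let the $\nu_i\in\{0,1\}$ be independent with $P(\nu_i=1)\le p$, and let $\theta_i=0$ when $\nu_i=0$. Suppose $\max_iE[\theta_i^2;|\theta_i|>M_0]\le p^2$ for some $M_0=p^{-o(1)}$. Put $s_0=(1-c_0)\sqrt{2\log(1/p)}$. For large $m$, with probability at least $1-p^{c_0}$,
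$$\big|\max(\hat Y_i,s_0)-\max(|Y_i|,s_0)\big|\le p^{c_0}$$
for all but at most $mp^{1+c_0}$ indices $i$.

The proof plays two uniform estimates against each other. First, a least-squares fit containing $f$ spurious coordinates can mask only about $Cf$ large coordinates (Lemma 4.2). Second, those $f$ coordinates explain a fixed fraction less sum of squares than they need in order to be selected (Lemma 4.3). Gronwall's inequality along the path then forces $f$ to be negligible.

Three classical ideas are used: weighted union bounds as in [1], the Gaussian translation proof of the dual Sudakov inequality [11, §3.3], and Maurey's sampling argument [12]. The forms we need are proved below.

## 2. Regression form and elementary estimates

Write
$$k=mp,\qquad L=\log(1/p),\qquad t=\sqrt{2L},\qquad S=\{i:\nu_i=1\}.$$
Inequalities are asserted for large $m$. Sections 2–5 use the hypotheses of Theorem 3, and there $C$ depends only on $\Lambda$. From now on, $u_E$ is the vector $u$ with its coordinates outside $E$ set to zero. We often use $2\bar\Phi(x)\le e^{-x^2/2}$ for $x\ge0$.

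Let $A$ have the unit columns $a_i=\Sigma^{-1/2}e_i/\sqrt{\omega_i}$, and put $G=A^TA$ and $\beta_i=\sqrt{\omega_i}\theta_i$. Then
$$y:=\Sigma^{-1/2}X=A\beta+\xi,\qquad \xi\sim N(0,I),\qquad Y=\beta+Z,\quad Z:=A^T\xi.$$
Assumption (A) gives
$$\|A\|^2\le\Lambda,\qquad \sum_jG_{ij}^2\le\Lambda,\qquad (G^{-1})_{ii}=\omega_i\Sigma_{ii}\le\Lambda.\tag{2.1}$$
The last bound says that $a_i$ has distance at least $\Lambda^{-1/2}$ from the span of the other columns. In particular $|G_{ij}|\le\rho:=\sqrt{1-1/\Lambda}$ for $i\ne j$.

Let $P_D$ be the orthogonal projection onto $\operatorname{span}(D):=\operatorname{span}\{a_i:i\in D\}$. By the Schur complement formula, $\Sigma_{D^c}^{-1}$ is the Gram matrix of the vectors $P_D^\perp\Sigma^{-1/2}e_i$, $i\notin D$. Hence $U_{i,D}=\langle a_i,P_D^\perp y\rangle/\|P_D^\perp a_i\|$, and
$$\|P_{D_n}y\|^2=\sum_{j\le n}U_j^2,\qquad \max_i|\langle a_i,P_{D_n}^\perp y\rangle|\le U_{n+1}.\tag{2.2}$$

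Put $\gamma_1=(1-\rho)/2$ and $\gamma=\gamma_1^2/4$. The *candidates* are the signals together with the noise peaks:
$$H=S\cup\{i:|Z_i|>(1-\gamma)t\}.$$
For $i\ne j$, considering $Z_i\pm Z_j$ gives $P(|Z_i|>x,|Z_j|>x)\le2e^{-x^2/(1+\rho)}$. Since $\gamma_1\ge8\gamma$ and $\gamma\le1/16$, we have $2(1-\gamma)^2/(1+\rho)\ge(1-2\gamma)(1+8\gamma)\ge1+5\gamma$. Therefore
$$P(i\in H)\le2p^{1-2\gamma},\qquad P(i,j\in H)\le p^{1+4\gamma}\quad(i\ne j).\tag{2.3}$$

For each $i$, let $\pi(i)\in H$ maximize $|G_{ij}|$ over $j\in H$. Thus $\pi(i)=i$ on $H$. If $H$ is empty, terms involving $\pi$ are omitted. Define
$$\sigma_i^2=\sum_{j\in H\setminus\{\pi(i)\}}G_{ij}^2,\qquad \mu_i=|\beta_i|+|Z_i|,\qquad M=2\max(\sqrt\Lambda M_0,L)=p^{-o(1)},$$
$$\mathcal B=\{i:\ |G_{ij}|\mu_j>1\text{ and }|Z_i-G_{ij}Z_j|>\gamma_1t\text{ for some }j\in H\setminus\{i\}\}.$$

**Lemma 2.1.** With probability at least $1-p^{\gamma/2}$,
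$$\sum_{i:\mu_i>M}\mu_i^2\le kp^{1/2},\qquad \sum_i\sigma_i^4\le kp^\gamma,\qquad |\mathcal B|\le kp^\gamma.\tag{2.4}$$

*Proof.* First, $E[\mu_i^2;\mu_i>M]\le Cp^2$.

Second, $\sigma_i^2$ omits the largest term, so $\sigma_i^4\le\sum_{j\ne l\in H}G_{ij}^2G_{il}^2$. The right side has mean at most $\Lambda^2p^{1+4\gamma}$.

Third, $Z_i-G_{ij}Z_j$ has variance at most one and is independent of $(\nu_j,\beta_j,Z_j)$. Hence
$$E|\mathcal B|\le p^{4\gamma}\sum_{i,j}G_{ij}^2E[\mu_j^2;j\in H]\le CM^2kp^{2\gamma}.$$
Apply Markov's inequality three times. ∎

## 3. Two uniform estimates

### 3.1 A weighted union bound

Fix $0<\epsilon\le1/(200\Lambda)$ and put $B=p^{-\epsilon}$ and $\kappa=k/B$. The number $\kappa$ may be less than one. The following two notions are deterministic.

- A set $K$ is **heavy** if $K\subset\{i:|u_i|>B^2\}$ for some $u$ with $|\operatorname{supp}u|\le Bk$ and $\|Au\|^2\le B^2k$.
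- A set $E'\supset E$ **extends** $E$ if there is $w\in\operatorname{span}(E)$ with $\|w\|^2\le B^{15}k$ and $|\langle a_i,w\rangle|>1$ for all $i\in E'\setminus E$.

The empty set is heavy, and every set extends itself. Put
$$\Xi(E)=|E\cap S|+\|P_E\xi\|^2/t^2.$$

**Lemma 3.1.** With probability at least $1-2/B$ the following hold.

**(a)** If $K$ is heavy, $F$ is any set, and $E$ is obtained from $K\cup F$ by at most two successive extensions, then
$$\Xi(E)\le|F|+50\epsilon|E|+11\kappa.$$

**(b)** Every heavy subset of $H$ has at most $C\kappa$ elements.

**(c)** For every $F$ and every $w\in\operatorname{span}(F)$ with $\|w\|^2\le B^{15}k$,
$$\#\{j\in H:|\langle a_j,w\rangle|>1\}\le C(|F|+\kappa).$$

*Proof.* The number of sets of size at most $\kappa$ is at most $(em/\kappa)^\kappa\le e^{2\kappa L}$. Also $\sum_F(p/B)^{|F|}\le e^\kappa$.

*Counting heavy sets.* Let $\mathcal Q$ be the symmetric set of vectors $w$ for which at most $\kappa/2$ coordinates of $A^{-1}w$ exceed $B^2/2$ in absolute value. Let $\zeta\sim N(0,vI)$ with $v=B^4/(16\Lambda L)$. By (2.1), $P(|(A^{-1}\zeta)_i|>B^2/2)\le p^2$. Markov's inequality gives $P(\zeta\in\mathcal Q)\ge1/2$.

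For $u$ as in the definition of heavy sets, symmetry of $\mathcal Q$ and $\cosh\ge1$ give
$$P(\zeta\in Au+\mathcal Q)\ge e^{-\|Au\|^2/(2v)}P(\zeta\in\mathcal Q)\ge e^{-\kappa}/2.$$
A maximal family of such vectors $u^{(l)}$ with disjoint translates $Au^{(l)}+\mathcal Q$ therefore has at most $2e^\kappa$ members. By maximality, every such $u$ is within $B^2$ of some $u^{(l)}$ in all but $\kappa$ coordinates. So every heavy set lies in some $\operatorname{supp}u^{(l)}$, apart from at most $\kappa$ elements. Thus
$$\sum_{K\text{ heavy}}B^{-2|K|}\le2e^\kappa e^{2\kappa L}(1+B^{-2})^{Bk}\le2e^{3\kappa L}.$$

*Counting extensions.* Fix $E$. The ball $\{\|w\|^2\le B^{15}k\}$ in $\operatorname{span}(E)$ has a $\sqrt{\kappa/(4\Lambda)}$-net of size at most $B^{9|E|}$. Let $w_0$ be the net point nearest to $w$. At most $\kappa$ indices have $|\langle a_i,w-w_0\rangle|>1/2$, and at most $B^{16}k$ have $|\langle a_i,w_0\rangle|>1/2$. Hence
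$$\sum_{E'\text{ extends }E}B^{-17|E'|}\le B^{-8|E|}e^{2\kappa L}(1+B^{-17})^{B^{16}k}\le e^{3\kappa L}.$$

*The union bound.* Sum over all chains $(K,F,E_1,E)$ in which $E_1$ extends $K\cup F$ and $E$ extends $E_1$. All these sets lie in $E$, so the preceding bounds give
$$\sum_{\rm chains}p^{|F|}B^{-37|E|}\le2e^{10\kappa L}.$$
For fixed $E$, the variable $\exp\{(1-\epsilon)L\,\Xi(E)\}$ has mean at most $2^{|E|}\epsilon^{-|E|/2}\le B^{|E|}$. By Markov's inequality, with probability at least $1-2/B$ every chain satisfies
$$p^{|F|}B^{-38|E|}e^{(1-\epsilon)L\Xi(E)}\le Be^{10\kappa L}.$$
For nonempty $E$ this gives $(1-\epsilon)\Xi(E)\le|F|+39\epsilon|E|+10\kappa$, which implies (a).

Finally, $\sum_{j\in E}Z_j^2\le\Lambda\|P_E\xi\|^2$, and $Z_j^2\ge t^2/2$ on $H\setminus S$. So $|E\cap H|\le2\Lambda\Xi(E)$. Since $100\Lambda\epsilon\le1/2$, part (a) yields
$$|E\cap H|\le4\Lambda|F|+|E\setminus H|+44\Lambda\kappa.$$
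Take $E=K$ and $F=\emptyset$ for (b). Take $K=\emptyset$ and $E=F\cup\{j\in H:|\langle a_j,w\rangle|>1\}$ for (c). ∎

### 3.2 Each coordinate interacts with essentially one candidate

For $g$ supported in $H$, define
$$\Delta(u,g)=\sum_i\sum_{j\in H\setminus\{\pi(i)\}}u_iG_{ij}g_j.$$
Then
$$\langle Au,\xi+Ag\rangle=\sum_iu_i\big(Z_i+G_{i\pi(i)}g_{\pi(i)}\big)+\Delta(u,g).\tag{3.1}$$
If $u$ is also supported in $H$, then $\langle Au,Ag\rangle=\langle u,g\rangle+\Delta(u,g)$.

Put $\epsilon_1=\min\{1/(200\Lambda),\gamma/10\}$ and $\Theta=p^{-\epsilon_1/10}$. Call $u$ **tame** if $|\operatorname{supp}u|\le\Theta k$ and $|u_i|\le\Theta+\mu_i$ for all $i$.

**Lemma 3.2.** Suppose (2.4) holds, and Lemma 3.1(c) holds with parameter $\epsilon_1$. Then $|\Delta(u,g)|\le k/\Theta$ for all tame $u,g$ with $\operatorname{supp}g\subset H$.

*Proof.* By (2.1) and Cauchy–Schwarz, $|\Delta(u,g)|\le2\Lambda\|u\|\|g\|$.

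By (2.4), the coordinates of a tame vector that exceed $2\Theta$ in absolute value have total square at most $4kp^{1/2}$. Deleting them changes $\Delta$ by at most $C\Theta^{3/2}kp^{1/4}\le k\Theta^{-2}$. After rescaling, it suffices to prove $|\Delta(u,g)|\le Ck\Theta^{-4}$ when $\|u\|_\infty,\|g\|_\infty\le1$ and both supports have size at most $\Theta k$.

Form a random vector $u'$ as follows. Independently for each $i$, put $u_i'=\Theta^{11}u_i$ with probability $\Theta^{-11}$, and $u_i'=0$ otherwise. Averaging over this sampling only,
$$E'\sum_{j\in H}\Delta(u-u',e_j)^2\le\Theta^{11}\sum_{i\in\operatorname{supp}u}\sigma_i^2\le\Theta^{11}\sqrt{\Theta k\cdot kp^\gamma}\le k\Theta^{-9}.$$
By Markov's inequality, some realization has this sum at most $3k\Theta^{-9}$ and has $|\operatorname{supp}u'|\le3k\Theta^{-10}$. Fix it and put
$$J=\pi(\operatorname{supp}u')\cup\{j\in H:|\langle a_j,Au'\rangle|>\Theta^{-5}\}.$$
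We have $\|\Theta^5Au'\|^2\le3\Lambda\Theta^{22}k$. Lemma 3.1(c), whose parameter $B$ is here $\Theta^{10}$, gives $|J|\le Ck\Theta^{-10}$.

For $j\in H\setminus J$ we have $\Delta(u',e_j)=\langle a_j,Au'\rangle$. Therefore
$$\begin{aligned}|\Delta(u,g)|&\le|\Delta(u,g_J)|+|\Delta(u',g_{H\setminus J})|+|\Delta(u-u',g_{H\setminus J})|\\&\le C\sqrt{\Theta k\cdot k\Theta^{-10}}+\Theta k\cdot\Theta^{-5}+\sqrt{\Theta k\cdot3k\Theta^{-9}}\le Ck\Theta^{-4}.\qquad∎\end{aligned}$$

## 4. Least-squares fits on arbitrary small sets

Fix $\epsilon\le\epsilon_1/100$, small in terms of $\Lambda$ as required below. No constant $C$ depends on $\epsilon$. From now on
$$B=p^{-\epsilon},\qquad \kappa=k/B,\qquad c_0=\epsilon/8,\qquad s_0=(1-c_0)t.$$
Every fixed power of $M$ is $B^{o(1)}$. Also $s_0-1>(1-\gamma)t$, so $|Y_j|\ge s_0-1$ implies $j\in H$.

The left side of the inequality
$$|S|+\#\{i:|Z_i|\ge s_0-1\}\le B^{1/2}k\tag{4.1}$$
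has mean at most $2B^{1/4}k$. We work on the event where (2.4) and (4.1) hold, and Lemma 3.1 holds for both $\epsilon$ and $\epsilon_1$. This event has probability at least $1-p^{c_0}$. The rest of Sections 4 and 5 is deterministic.

On this event, tame pairs satisfy $|\Delta|\le kB^{-10}\le\kappa$. Moreover, if $|E|\le Bk$, $|\operatorname{supp}g|\le2Bk$ and $|g_j|\le\mu_j$ for all $j$, then (2.4) and Lemma 3.1(a) with $F=E$ give
$$\|g\|_1\le B^2k,\qquad \|P_E(\xi+Ag)\|^2\le B^2k.\tag{4.2}$$

In this section $D$ is any set with $|D|\le Bk$, and
$$T=D\cap H,\qquad F=D\setminus H,\qquad f=|F|.$$

**Lemma 4.1.** Let $u$ be supported in $D$ with $\|Au\|^2\le B^2k$. Put
$$T_0=\{j\in T:|u_j|>B^2\},\qquad w_0=Au_{F\cup T_0},\qquad J=\{j\in H:|\langle a_j,w_0\rangle|>B^{-4}\}.$$
Then $T_0$ is heavy, $F\cup T_0\cup(T\cap J)$ extends $F\cup T_0$, and $|J|\le C(f+\kappa)$.

*Proof.* The set $T_0$ is heavy by definition. We have
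$$\|w_0\|\le\|Au\|+\|Au_{T\setminus T_0}\|\le B\sqrt k+\sqrt\Lambda B^2\sqrt{Bk}\le B^3\sqrt k.$$
So $B^4w_0$ witnesses the extension. Lemma 3.1(b) and (c) bound $|T_0|$ and $|J|$. ∎

**Lemma 4.2.** Let $r\ge s_0$, and suppose $|\langle a_j,P_D^\perp y\rangle|<r$ for all $j$. Then
$$\#\{j\notin D:|Y_j|\ge r+2B^{-4}\}\le C(f+\kappa).$$

*Proof.* Write $P_Dy=Au$. By (4.2), Lemma 4.1 applies. The vector $g=\beta-u_{T\setminus T_0}$ is tame and supported in $H$. For $j\in H\setminus D$, (3.1) gives
$$\langle a_j,P_D^\perp y\rangle=Y_j+\Delta(e_j,g)-\langle a_j,w_0\rangle.$$
So each index being counted lies in $J$ or in
$$J'=\{j:|Y_j|\ge s_0,\ |\Delta(e_j,g)|>B^{-4}\}.$$
The vector of signs of $\Delta(e_j,g)$ on $J'$ is tame by (4.1). Hence $|J'|B^{-4}\le kB^{-10}$, and $|J'|\le\kappa$. ∎

The next lemma is the main estimate.

**Lemma 4.3.** There is $\chi=\chi(\Lambda)\in(0,1/2)$ such that, if $\epsilon$ is small enough in terms of $\Lambda$, then for all $s\ge t$,
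$$\|P_Dy\|^2\le\sum_{j\in T}Y_j^2+(1-\chi)s^2f+C\sum_{j\notin D}(|Y_j|-s)_+^2+Cs^2\kappa.$$

*Proof.* Let $[x]_s$ denote $x$ clipped to $[-s,s]$. Define
$$g_j=\begin{cases}-Z_j,&j\in T,\\ [Y_j]_s-Z_j,&j\notin T,\end{cases}\qquad h=\xi+Ag.$$
Then $|g_j|\le\mu_j$ and $|g_j+Z_j|\le s$. The support of $g$ lies in $T\cup S\cup\{j:|Z_j|>s\}\subset H$ and has size at most $2Bk$. So $g$ is tame and (4.2) applies. Steps 1–5 prove
$$\|P_Dh\|^2\le s^2\{(1-2\chi)f+C\kappa\}.\tag{4.3}$$

**Step 1: a bound with leading constant one.** We claim that if $E\subset D$ extends $K\cup F_0$, with $K$ heavy and $F_0$ arbitrary, then
$$\|P_Eh\|^2\le s^2\Big\{|F_0|-\frac{|E\cap T|}{2\Lambda}+C\epsilon|E|+C\kappa\Big\}.\tag{4.4}$$

Put $w=P_Eh$ and $E'=E\cup\{j\in H:|\langle a_j,w\rangle|>B^{-4}\}$. By (4.2), $E'$ extends $E$, and $|\langle w,A(g-g_{E'})\rangle|\le B^{-4}\|g\|_1\le\kappa$. Lemma 3.1(c) gives $|E'|\le C(|E|+\kappa)$. Using Lemma 3.2 in the last step,
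$$\begin{aligned}\|w\|^2=2\langle w,h\rangle-\|w\|^2&\le\|P_{E'}\xi+Ag_{E'}\|^2+2\kappa\\&\le\|P_{E'}\xi\|^2+\sum_{j\in E'}\{(g_j+Z_j)^2-Z_j^2\}+3\kappa.\end{aligned}$$
The summand is at most $s^2$ on $S\setminus T$, at most $-t^2/2$ on $T\setminus S$, and nonpositive elsewhere. The number
$$\varrho=\frac{\|P_{E'}\xi\|^2}{t^2}-\frac{|(E\cap T)\setminus S|}{2\Lambda}$$
is nonnegative, because $\sum_{j\in E'}Z_j^2\le\Lambda\|P_{E'}\xi\|^2$. Since $t\le s$,
$$\|w\|^2\le t^2\varrho+s^2|(E'\cap S)\setminus T|+3\kappa\le s^2\Big\{\Xi(E')-\frac{|E\cap T|}{2\Lambda}\Big\}+3\kappa.$$
Lemma 3.1(a) now gives (4.4).

**Step 2: discarding most of $T$.** Write $P_Dh=Au$ and apply Lemma 4.1. For the rest of the proof, set
$$E=F\cup T_0\cup(T\cap J).$$
Let $w_1=Au_E$ and $w_2=Au_{D\setminus E}$. The vector $u_{D\setminus E}$ is supported in $T$ and bounded by $B^2$. Since $g+Z$ vanishes on $T$, (3.1) gives $|\langle w_2,h\rangle|\le\kappa$. Also
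$$|\langle w_2,w_1\rangle|\le|\langle w_2,w_0\rangle|+|\Delta(u_{D\setminus E},u_{(T\cap J)\setminus T_0})|\le B^2\cdot Bk\cdot B^{-4}+\kappa=2\kappa.$$
Hence
$$\|P_Dh\|^2=2\langle w_1+w_2,h\rangle-\|w_1+w_2\|^2\le\|P_Eh\|^2+6\kappa.\tag{4.5}$$

Put $x=|E\cap T|$ and $\mathcal E=\|P_Eh\|^2/s^2-f$, so that $|E|=f+x$. Apply (4.4) with $K=T_0$ and $F_0=F$. For small $\epsilon$,
$$\mathcal E\le-\frac{x}{4\Lambda}+C(\epsilon f+\kappa).\tag{I}$$

**Step 3: interactions inside $E$ improve the bound.** Write $P_Eh=Ab$, and define
$$K=\{i\in E:|b_i|>B^2\},\qquad I=K\cup\{i\in E:|(Gb)_i-b_i|>1\}.$$
The set $K$ is heavy by (4.2).

Form $b'$ by keeping $b$ on $K$, and doubling or deleting each coordinate in $E\setminus K$ according to independent fair coins. Given that $i$ is deleted, $(Gb')_i$ is symmetrically distributed about $(Gb)_i-b_i$. Thus, with probability at least $1/4$, a given $i\in I\setminus K$ is deleted and has $|(Gb')_i|>1$.

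Fix an outcome in which the set $I'$ of such indices has $|I'|\ge|I\setminus K|/4$. We have $Ab'\in\operatorname{span}(E\setminus I')$ and $\|Ab'\|\le\|Ab\|+\sqrt\Lambda B^2\sqrt{Bk}\le B^3\sqrt k$. So $E$ extends $K\cup F_0$, where $F_0=E\setminus(I'\cup K)$ has at most $f+x-|I|/4$ elements. By (4.4),
$$\mathcal E\le x-\frac{|I|}4+C(\epsilon f+\kappa).\tag{II}$$

**Step 4: coordinates without interactions contribute too little.** Put $F_1=F\setminus(I\cup\mathcal B)$. For $i\in F_1$ and $j=\pi(i)$, we claim that
$$|Z_i+G_{ij}g_j|\le(1-\gamma)s+1.$$
If $|G_{ij}|\mu_j\le1$, this follows from $i\notin H$. Otherwise, since $i\notin\mathcal B$, the left side is at most
$$|Z_i-G_{ij}Z_j|+|G_{ij}||g_j+Z_j|\le\gamma_1t+\rho s\le(1-\gamma_1)s.$$

The vector $v=b_{F_1}$ is tame, and $\langle Av,h\rangle=\sum_iv_i(Gb)_i$. The definition of $I$ and (3.1) give
$$\|v\|^2-\|v\|_1\le\langle Av,h\rangle\le\{(1-\gamma)s+1\}\|v\|_1+\kappa.$$
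Since $\|v\|_1\le\sqrt f\|v\|$, it follows that $\|v\|^2\le s^2f+2\kappa$. Subtracting the lower bound from twice the upper bound also gives
$$\langle Av,h\rangle\le\{2(1-\gamma)s+3\}\|v\|_1-\|v\|^2+2\kappa\le(1-\gamma)s^2f+2\kappa.$$

The remainder $P_Eh-Av$ lies in $\operatorname{span}(E\setminus F_1)$. By (I) and the bound on $\|v\|$, its squared norm is at most $Cs^2(f+\kappa)$. Apply (4.4) to the set $E\setminus F_1$, viewed as an extension of itself. Since $|\mathcal B|\le\kappa$, this gives $\|P_{E\setminus F_1}h\|^2\le Cs^2(x+|I|+\kappa)$. Consequently
$$\begin{aligned}\|P_Eh\|^2&=\langle Av,h\rangle+\langle P_Eh-Av,h\rangle\\&\le(1-\gamma)s^2f+2\kappa+Cs^2\sqrt{(f+\kappa)(x+|I|+\kappa)}.\end{aligned}$$
By the arithmetic–geometric mean inequality, for some $C_1=C_1(\Lambda)$,
$$\mathcal E\le-\frac{\gamma f}2+C_1(x+|I|)+C\kappa.\tag{III}$$

**Step 5: combining the bounds.** Add (III), $4C_1$ times (II), and $20\Lambda C_1$ times (I). The terms in $x$ and $|I|$ cancel. With $C_2=1+4C_1+20\Lambda C_1$, we get
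$$C_2\mathcal E\le-\gamma f/2+C\epsilon f+C\kappa.$$
Require $C\epsilon\le\gamma/4$ and set $\chi=\gamma/(8C_2)$. Together with (4.5), this proves (4.3).

**Step 6: returning to $y$.** Put $y'=y-AY_T=\xi+A(\beta-Y_T)$. By (3.1) and Lemma 3.2,
$$\|AY_T\|^2\le\sum_{j\in T}Y_j^2+\kappa,\qquad |\langle AY_T,y'\rangle|\le\kappa.$$
Therefore $\|P_Dy\|^2\le\sum_{j\in T}Y_j^2+\|P_Dy'\|^2+3\kappa$.

Also $y'=h+Ad$, where $d_j=(Y_j-[Y_j]_s)1\{j\notin T\}$. This vector vanishes on $F$, because $|Y_j|<t$ outside $H$. Finally,
$$\|P_Dy'\|^2\le(1+\chi)\|P_Dh\|^2+(1+1/\chi)\Lambda\|d\|^2,$$
and (4.3) completes the proof. ∎

## 5. Proof of Theorem 3

We also require $\epsilon\le\chi$. This fixes $\epsilon$ and $c_0$ in terms of $\Lambda$, and ensures
$$(1-\chi)(s\vee t)^2\le(1-\chi/2)s^2\qquad(s\ge s_0).\tag{5.1}$$

Let $n=\lfloor Bk\rfloor$ and $s_1=\max(s_0,\hat Y_{i_n})$. By (2.2), Lemma 3.1(a), (2.4) and (4.1),
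$$n\hat Y_{i_n}^2\le2\|P_{D_n}\xi\|^2+2\Lambda\|\beta\|^2\le4t^2n.$$
Thus $s_1\le2t<M$. For $s\in[s_1,M]$ define
$$D(s)=\{i_j:j\le n,\ \hat Y_{i_j}\ge s\},\qquad f(s)=|D(s)\setminus H|,$$
$$\Psi(s)=\sum_{j=1}^m\big(Y_j^2-(s\vee\hat Y_j)^2\big)_+,\qquad \Upsilon(s)=\sum_{j\in D(s)\cap H}(\hat Y_j^2-Y_j^2)_+.$$

The set $D(s)$ is an initial segment of the path. By (2.2),
$$\|P_{D(s)}y\|^2\ge\sum_{j\in D(s)}\hat Y_j^2\ge s^2f(s)+\sum_{j\in D(s)\cap H}Y_j^2+\Upsilon(s)-\Psi(s).$$
Every $j\notin D(s)$ has $\hat Y_j\le s$, so $\sum_{j\notin D(s)}(|Y_j|-s)_+^2\le\Psi(s)$. Compare the last display with Lemma 4.3 at level $s\vee t$, and use (5.1). This gives
$$s^2f(s)+\Upsilon(s)\le C\Psi(s)+CM^2\kappa.\tag{5.2}$$

For $r\in(s_1,M]$ we have $D(r)=\{j:\hat Y_j\ge r\}$, and the next statistic on the path is less than $r$. By (2.2) and Lemma 4.2,
$$\#\{j:\hat Y_j<r\le|Y_j|-2B^{-4}\}\le C(f(r)+\kappa).$$
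Integrate against $2r\,dr$ over $(s,M]$. The left side gives $\Psi(s)$, apart from two errors. Indices with $|Y_j|>M$ cost at most $kp^{1/2}$, by (2.4). The shift $2B^{-4}$ costs at most $4MB^{-4}\cdot B^{1/2}k$, by (4.1). Using (5.2), we obtain
$$\Psi(s)\le CM^2\kappa+C\int_s^Mrf(r)\,dr\le CM^3\kappa+C\int_s^M\Psi(r)\frac{dr}r.$$
Gronwall's inequality yields $\Psi(s_1)\le CM^3\kappa(M/s_1)^C$. Since $M=B^{o(1)}$, (5.2) now gives
$$f(s_1)+\Upsilon(s_1)+\Psi(s_1)\le kB^{-2/3}.\tag{5.3}$$

Suppose $\hat Y_{i_n}\ge s_0$. Then $|D(s_1)|=n$. Each member of $D(s_1)$ either has $|Y_j|\ge s_0-1$ or contributes at least one to $f(s_1)+\Upsilon(s_1)$. So $n\le B^{1/2}k+B^{-2/3}k$, which is false because $Bk\to\infty$.

Hence $s_1=s_0$ and $D(s_0)=\{j:\hat Y_j\ge s_0\}$. Every index with
$$\big|\max(\hat Y_j,s_0)-\max(|Y_j|,s_0)\big|>B^{-1/3}$$
contributes at least $B^{-1/3}$ to the left side of (5.3). There are therefore at most $kB^{-1/3}$ such indices. Since $B^{-1/3}\le p^{c_0}$, the theorem follows. ∎

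## 6. Proofs of Theorems 1 and 2

The signals are now Gaussian with $\psi^2\asymp L$, so Theorem 3 applies with $M_0=\psi L$. Positive constants $c,C$ may now also depend on $\bar\alpha$, $C_0$ and a lower bound for $k$. Put
$$\eta=p^{c_0},\qquad n_0=\lceil kp^{-c_0/2}\rceil.$$

### 6.1 Proof of Theorem 1

Extend $q_j$ and $z_j$ to real $j$. Uniformly for $k/L\le j\le2n_0$,
$$q_j=(1+o(1))\alpha j/m,\qquad z_j^2=O(L),\qquad z_j-\eta>s_0.\tag{6.1}$$
Since the thresholds decrease, rejected indices satisfy $\hat Y_i\ge z_R$, and unrejected ones satisfy $\hat Y_i<z_{R+1}$.

**Step 1: $P(R\ge n_0)\le p^2$.** Put $\alpha_*=(1+\bar\alpha)/2$. Define $\bar z_j$ by $2\bar\Phi(\bar z_j)=\alpha_*j/m$, and let $s=\bar z_{n_0}$. Then $s\ge s_0$, and $z_j\ge\bar z_j$ for $j\le n_0$.

The normal hazard rate at $r>0$ lies between $r$ and $r+1/r$. The upper bound gives $\log(n_0/j)\le(1+s^{-2})(\bar z_j^2-s^2)/2$. Also $\sum_{j\le n_0}\log(n_0/j)\sim n_0$. Thus, with $\mathcal M=\max_{|D|=n_0}\|P_D\xi\|$, (2.2) shows that $R\ge n_0$ implies
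$$\mathcal M+\|A\beta\|\ge\sqrt{n_0(s^2+2-o(1))}.\tag{6.2}$$

Apply Lemma 4.3 at level $t$ to the model without signals, which also satisfies the hypotheses of Theorem 3. By (5.1), with probability tending to one,
$$\mathcal M^2\le n_0s^2+\sum_j(Z_j^2-s^2)_++C\sum_j(|Z_j|-t)_+^2+k.$$
We have $E(Z_j^2-s^2)_+=\int_s^\infty4r\bar\Phi(r)\,dr\le4\bar\Phi(s)$ and $E(|Z_j|-t)_+^2\le Cp$. So the last three terms have total mean at most $(2\alpha_*+o(1))n_0$. Since $2\alpha_*<1+\alpha_*$, Markov's inequality gives
$$P\{\mathcal M^2\le n_0(s^2+1+\alpha_*)\}\ge c.$$

The variable $\mathcal M$ is a 1-Lipschitz function of $\xi$. Gaussian concentration states that $P(|\mathcal M-E\mathcal M|>x)\le2e^{-x^2/2}$. Hence $E\mathcal M\le\sqrt{n_0(s^2+1+\alpha_*)}+C$.

So (6.2) forces $\mathcal M-E\mathcal M$ or $\|A\beta\|$ to exceed $c\sqrt{n_0/L}$. The first event has probability at most $2e^{-cn_0/L}$. For the second, use $\|A\beta\|^2\le\Lambda\|\theta\|^2$ and $Ee^{\|\theta\|^2/(4\psi^2)}\le e^k$ to get the bound $e^{k-cn_0/L^2}$. Both bounds are $o(p^2)$.

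**Step 2: counting noise exceedances.** Let $\mathcal N$ be the set of $i\in H$ such that $|G_{ii'}|>L^{-4}$ for some other $i'\in H$. By (2.1) and (2.3),
$$E|\mathcal N|\le\Lambda L^8kp^{4\gamma}\le k\eta^2.$$
Let $\mathcal G$ be the event that the conclusion of Theorem 3 holds, $|\mathcal N|\le k\eta$, and $R<n_0$. Then $P(\mathcal G)\to1$.

For $j$ in the range of (6.1), put $N_j=\#\{i\notin\mathcal N:|Z_i|\ge z_j-\eta\}$. On $\mathcal G$,
$$V\le N_j+2k\eta\qquad\text{whenever }j\ge R.\tag{6.3}$$

Indices counted by $N_j$ have pairwise $|G_{ii'}|\le L^{-4}$. Fix any $l\le L^2+1$ indices with this property. Their Gram matrix has eigenvalues in $[1-L^{-2},1+L^{-2}]$. The joint density of the corresponding $Z_i$ is therefore at most $\{(1+L^{-2})/(1-L^{-2})\}^{l/2}$ times the $N(0,(1+L^{-2})I)$ density. By (6.1), the falling factorial moments satisfy
$$E(N_j)_l\le(\alpha'j)^l,\qquad \alpha'=(1+o(1))\alpha,\tag{6.4}$$
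uniformly in these $j$ and $l$.

**Step 3: false rejections.** Put $d=(1-\bar\alpha)/8$ and $j_1=\min\{n_0,(|S|+k)/d\}$.

On $\mathcal G\cap\{R\le j_1\}$, use (6.3) with $j=j_1$. Since $S$ is independent of $Z$,
$$EN_{j_1}\le E\#\{i:|Z_i|\ge z_{j_1}-\eta\}\le2\alpha Ej_1\le C\alpha k.$$

On $\mathcal G\cap\{R>j_1\}$ we have $|S|+k<dR$. Use (6.3) with $j$ equal to the least point of the grid $\{k(1-d)^{-r}:r=0,1,\dots\}$ that is at least $R$. Then $j\le2n_0$ and
$$N_j\ge R-|S|-k\ge(1-2d)j.$$
For a fixed grid point, apply (6.4) with $l=1+\lfloor\min(dj,L^2)\rfloor$. With $\vartheta=(1-4d)/(1-3d)<1$,
$$E[N_j;N_j\ge(1-2d)j]\le\frac{(\alpha'j)^l}{\{(1-3d)j\}^{l-1}}\le C\alpha j\big(\vartheta^{dj}+\vartheta^{L^2}\big).$$
The sum over grid points $j\le2n_0$ is at most $C\alpha(1+n_0\vartheta^{L^2})\le C\alpha k$.

Thus $E[V;\mathcal G]\le C\alpha k+2k\eta$. By Step 1, $E[V;\mathcal G^c]\le2\eta n_0+mp^2\le Ckp^{c_0/2}$. This proves the first bound in (a).

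**Step 4: the procedure does not stop early.** Put $j_0=\lfloor k/L^2\rfloor$. We show that $P(R<j_0)\to0$. We may assume $k\ge L^2$. Then $|S|\ge k/2$ with probability at least $1-4/L^2$. Condition on such an $S$ and on $\xi$.

Fix $1\le j\le j_0$ and a set $D$ of size $j-1$. Put $S'=S\setminus D$, so $|S'|\ge k/3$. The vector $(\langle a_i,P_D^\perp y\rangle)_{i\in S'}$ is a constant plus $\Gamma(\beta_i)_{i\in S'}$, where $\Gamma$ is the Gram matrix of $(P_D^\perp a_i)_{i\in S'}$. By (2.1), $\Gamma_{ii}\ge1/\Lambda$ and $\|\Gamma\|\le\Lambda$. So this vector is Gaussian, with variances at least $\psi^2/\Lambda^2$ and covariance norm at most $\Lambda^3\psi^2$.

Conditioning on $l$ coordinates subtracts from the covariance a positive semidefinite matrix of rank at most $l$ that is dominated by the covariance. It therefore lowers the trace by at most $l\Lambda^3\psi^2$. Hence we can list at least $|S'|/(2\Lambda^5)$ coordinates, each with conditional variance at least $\psi^2/(2\Lambda^2)$ given its predecessors. A normal variable is most likely to lie in a centered interval when its mean is zero. Thus
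$$P\Big(\max_i|\langle a_i,P_D^\perp y\rangle|<z_j\ \Big|\ S,\xi\Big)\le\exp\{-ck\,\bar\Phi(\sqrt2\Lambda z_j/\psi)\}.$$

Put $x=k/j\ge L^2$. Then $z_j^2\le2\log\{2x/(\alpha p)\}$, so $z_j^2/\psi^2\le C+o(1)\log x$. Hence $\bar\Phi(\sqrt2\Lambda z_j/\psi)\ge cx^{-1/4}$. There are at most $(em/j)^j=(ex/p)^j$ choices of $D$. By (2.2), the conditional probability of stopping at stage $j$ is at most
$$\exp\{-j(cx^{3/4}-L-\log(ex))\}\le p^j.$$
Summing over $j$ proves the claim.

**Step 5: missed signals.** Put $z^*=1+\max(z_{j_0+1},t)$. Since $q_{j_0+1}\ge\alpha p/(2L^2)$, we have $z^*\le(\sqrt{C_0}+o(1))\psi$. On $\mathcal G\cap\{R\ge j_0\}$, every unrejected index has $\hat Y_i<z_{j_0+1}$. Therefore
$$W\le\#\{i\in S:|Y_i|<z^*\}+k\eta.\tag{6.5}$$
The right side has mean at most $k\{1-Q_m+o(1)\}$. Off this event, use $W\le|S|$, $E|S|^2\le Ck^2$ and Cauchy–Schwarz to get a contribution $o(k)$. This completes (a).

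**Step 6: proof of (b).** The hypotheses give $2\log(\delta/p)/\psi^2\to C_0$. Hence $\tau_i^2/(1+\omega_i\psi^2)=C_0/\omega_i+o(1)$ uniformly in $i$. By (1.1),
$$\mathcal R^M\ge\mathcal R^{\rm BO}\ge\mathcal R^\circ\ge k\delta_A\{1-Q_m+o(1)\}.\tag{6.6}$$
By (a), $\delta EV\le Ck(\alpha\delta+p^{3c_0/8})=o(k)$. The bound on $EW$ gives the matching upper bound on $\mathcal R^M$.

**Step 7: proof of (c).** For fixed $x>0$, put
$$N^\pm(x)=\#\{i\notin S:|Z_i|\ge z_{xk}\pm\eta\}.$$
The three variables $N^+(x)\le N^-(x)\le N_{xk}+|\mathcal N|$ all have mean $(\alpha x+o(1))k$. So their differences are $o_P(k)$. By (6.4) with $l=2$, $\operatorname{Var}(N_{xk})=o(k^2)$. Hence $N^\pm(x)/k\to\alpha x$ in probability. By monotonicity, the convergence is uniform on compact subsets of $(0,\infty)$.

The ratio $R/k$ is bounded in probability, since $ER\le k+EV\le Ck$. It is also bounded away from zero in probability. Indeed, by (6.5), with probability tending to one,
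$$R\ge\#\{i\in S:|Y_i|\ge z^*\}-k\eta.$$
Given $\xi$, this count is a sum of $m$ independent Bernoulli variables, each with mean at least $2p\bar\Phi(z^*/\psi)\ge cp$.

On $\mathcal G\cap\{R\ge1\}$, Theorem 3 gives
$$N^+(R/k)-k\eta\le V\le N^-(R/k)+k\eta.$$
Thus $V=\alpha R+o_P(k)$, and (c) follows. ∎

### 6.2 Proof of Theorem 2

Here $\tau_i^2=O(L)$ and $\tau_i^2\ge2\log\{\delta(1-p)/p\}$. So $\tau_i-\eta>s_0$ and $e^{-(\tau_i-\eta)^2/2}\le Cp/\delta$. It follows that
$$E\#\{i:||Y_i|-\tau_i|\le\eta\}\le C\eta kp^{-c_0/8},\qquad E\#\{i:|Y_i|>\tau_i-\eta\}\le Ckp^{-c_0/8}.\tag{6.7}$$

Consider the rule that rejects the indices with $\hat Y_i>\tau_i$, keeping only the first $n_0$ if there are more. This rule is a function of $X$. Compare it with the tests $|Y_i|>\tau_i$, whose total risk is $\mathcal R^\circ$.

By Theorem 3 and (6.7), the expected number of additional rejections is at most
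$$C\eta kp^{-c_0/8}+k\eta+n_0\eta\le Ckp^{c_0/2}.$$
By (6.7) and Markov's inequality, the probability that the conclusion of Theorem 3 fails or that truncation occurs is at most $Cp^{3c_0/8}$. By Cauchy–Schwarz applied to $|S|$, the expected number of additional missed signals is at most $Ckp^{c_0/2}+Ckp^{3c_0/16}$.

Since $\delta\le p^{-c_0/8}$, we get $\mathcal R^{\rm BO}\le\mathcal R^\circ+C\delta_Akp^{c_0/8}$. As in (6.6), $\mathcal R^{\rm BO}\ge\mathcal R^\circ\ge c\delta_Ak$. The theorem follows. ∎

## 7. What does not extend from the one-factor case

In [8], fixed-residual versions of BH and GBS are also ABOS, and $\delta$ may be a larger power of $1/p$. Both features can fail under (A).

**Proposition 4.** Let $m$ be even and $p=m^{-1/2}$. Let $\Sigma$ consist of $2\times2$ correlation blocks with off-diagonal entry $-r$, where $r=0.95$.

**(i)** Take $\alpha=1/L$, $\delta=\sqrt L$ and $\psi^2=2L$. Then MRD–GBS is ABOS, but BH and GBS applied to the fixed residuals $U_{i,\emptyset}$ have risk ratio tending to infinity.

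**(ii)** Take $\alpha=p^{1/2}/L$, $\delta=p^{-1/2}$ and $\psi^2=3L$. Then every hypothesis of Theorem 1(b) holds except the upper bound on $\delta$, and $\mathcal R^M/\mathcal R^{\rm BO}\to\infty$.

*Proof.* Rejecting nothing shows that $\mathcal R^{\rm BO}\le k\delta_A$. So it suffices to show $\delta EV/k\to\infty$ for the rules in question. In both cases $z_1\asymp\psi$.

Consider a block whose first coordinate is a signal and whose second is null. The expected number of such blocks is $(1+o(1))k/2$. The initial residuals in the block satisfy
$$O_1\sim N(0,1+\omega_1\psi^2),\qquad O_2=rO_1+\sqrt{1-r^2}\,\zeta,$$
where $\zeta\sim N(0,1)$ is independent of $O_1$.

(i) With probability bounded below, $|O_2|\ge z_1$. Both fixed-residual rules then reject the null coordinate. So $EV\ge ck$, while $\delta\to\infty$. MRD–GBS is ABOS by Theorem 1(b).

(ii) Here $z_1^2\sim5L$. The event
$$z_1\le O_1\le2z_1,\qquad \zeta>2z_1\sqrt{(1-r)/(1+r)}$$
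has probability $p^{10/39+o(1)}$, and on it $O_2>O_1\ge z_1$. These two residuals do not change until one of them is selected. So MRD–GBS rejects the null coordinate. Hence $\delta EV/k\ge p^{10/39-1/2+o(1)}\to\infty$. ∎

The exponent $c_0$ given by the proof is small, and I have not determined the largest admissible growth rate of $\delta$. The FDR statement is asymptotic and averages over the prior. Estimated covariance matrices, the regime $mp\to0$, and the Bayesian step-down rule of [8] are not treated here.
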